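\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Ht}{\mathbb H}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\tc}{t_{\rm cr}}
\newcommand{\z}{\zeta}
\newcommand{\w}{\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Airy, Pearcey and their transition along three lines]{Non-Intersecting Brownian Motions at the Boundary: A Short Proof along Three Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neuschel and Venker proved that non-intersecting Brownian motions with deterministic starting points have Airy, Pearcey or transitional correlations at the boundary of their limit shape, according to the size of a single integral. We give a short, elementary proof of their theorem. It rests on the fact that the real part of $\log(1+z)-z+z^2/2$ has a fixed sign on each of the three lines $\Re(z^3)=0$. We can therefore integrate along explicit polygonal contours, on whose whole length the integrand has a Gaussian bound. The argument is non-asymptotic and improves all error terms of the theorem.
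\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Start a Brownian motion in the $n\times n$ Hermitian matrices from a deterministic matrix, and normalize it so that each diagonal entry has variance $t/n$ at time $t$. Its eigenvalues $X_1(t)\le\dots\le X_n(t)$ move like independent Brownian particles conditioned never to collide \cite{Dyson,Grabiner}. They are known as \emph{non-intersecting Brownian motions (NIBM)}. For large $n$ they fill out a region of space-time. Neuschel and Venker \cite{NV} classified the local correlations at the boundary of this region, away from time zero and from outliers. The purpose of this article is to prove their theorem by a short direct argument.

Three kernels occur in the classification. To write them down, we put
\[
J_{\Sigma,\Gamma}(F,G):=\frac1{(2\pi i)^2}\int_\Sigma d\z\int_\Gamma d\w\,\frac{e^{F(\z)-G(\w)}}{\z-\w},
\qquad
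\Ht_r(u,v):=\frac{e^{-(u-v)^2/(2r)}}{\sqrt{2\pi r}}
\]
for $r>0$, and $\Ht_r:=0$ for $r\le0$. At an edge one finds the \emph{extended Airy kernel} \cite{PS}
\[
\K^\Ai_{\tau_1,\tau_2}(u,v):=J_{\Sigma^\Ai,\Gamma^\Ai}(A_{\tau_2,v},A_{\tau_1,u})-\Ht_{2(\tau_1-\tau_2)}(u,v),
\qquad A_{\tau,u}(\z):=\frac{\z^3}3-\tau\z^2-u\z .
\]
Here $\Sigma^\Ai$ and $\Gamma^\Ai$ are the wedges with vertex $0$ and directions $e^{\pm i\pi/3}$ and $e^{\pm2i\pi/3}$, respectively, both oriented upwards. Near a point where two bulks merge one finds the \emph{transition kernel} of \cite{NV} with a real parameter $a$,
\begin{gather*}
\K^a_{\tau_1,\tau_2}(u,v):=J_{i\R,\Gamma^{\rm P}}(B^a_{\tau_2,v},B^a_{\tau_1,u})-\Ht_{\tau_1-\tau_2}(u,v),\\
B^a_{\tau,u}(\z):=-\frac{\z^4}4+\frac{a\z^3}3-\frac{\tau\z^2}2-u\z .
\end{gather*}
The contour $\Gamma^{\rm P}$ is made of two wedges with vertex $0$. The one with directions $e^{\pm i\pi/4}$ is oriented downwards, and the one with directions $e^{\pm3i\pi/4}$ upwards. Vertical lines are always oriented upwards. The case $a=0$ is the \emph{extended Pearcey kernel} $\K^{\rm P}:=\K^0$ \cite{BH,TW}.

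Let $\mu_n:=\frac1n\sum_j\delta_{X_j(0)}$, let $x_n^*$ be a real number different from all starting points, and set
\[
m_k:=\int\frac{d\mu_n(s)}{(x_n^*-s)^k},\qquad x_n^*(t):=x_n^*+tm_1,\qquad \tc:=\frac1{m_2},\qquad I_n:=n^{1/4}m_3 .
\]
The boundary point under study is $(x_n^*(\tc),\tc)$. The hypotheses of \cite{NV} are as follows.

\medskip
\noindent\textbf{Assumption 1.} There is an $L>0$ with $\liminf_{n\to\infty}\mu_n([-L,L])>0$.

\medskip
\noindent\textbf{Assumption 2.} The sequence $(x_n^*)$ is bounded, and $\limsup_{n\to\infty}\int|x_n^*-s|^{-5}d\mu_n(s)<\infty$.

\medskip
Roughly speaking, the correlations are then of Airy type if $I_n\to\infty$, of Pearcey type if $I_n\to0$, and transitional in between.

For the precise statement, recall that NIBM form a determinantal process (see \cite{Johansson,TW,KT}). With $P(z):=\prod_j(z-X_j(0))$, its correlation kernel is
\begin{equation}\label{Kn}
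K_{n,s,t}(x,y):=\frac n{(2\pi i)^2\sqrt{st}}\int_{x_0+i\R}dz\int_\Gamma dw\,
\frac{e^{\frac n{2t}(z-y)^2}P(z)}{e^{\frac n{2s}(w-x)^2}P(w)}\,\frac1{z-w}-\Ht_{(s-t)/n}(x,y),
\end{equation}
where $\Gamma$ is a positively oriented loop around the starting points that avoids the line $x_0+i\R$. The same process is described by the conjugated kernel
\[
\tilde K_{n,s,t}(x,y):=e^{f_n(t,y)-f_n(s,x)}K_{n,s,t}(x,y),\qquad f_n(s,x):=-nm_1x+\tfrac12nm_1^2s .
\]
The scalings at an edge (E, defined for $m_3>0$) and at a merging point (M) are given by
\[
c_2:=\frac{m_2}{m_3^{1/3}},\quad t^{\rm E}(\tau):=\tc+\frac{2\tau}{c_2^2n^{1/3}},\qquad
c_3:=\frac{m_2}{m_4^{1/4}},\quad t^{\rm M}(\tau):=\tc+\frac{\tau}{c_3^2n^{1/2}},
\]
and the rescaled kernels are
\begin{align*}
K^{\rm E}_{\tau_1,\tau_2}(u,v)&:=\frac1{c_2n^{2/3}}\tilde K_{n,t^{\rm E}(\tau_1),t^{\rm E}(\tau_2)}\Big(x_n^*(t^{\rm E}(\tau_1))+\frac u{c_2n^{2/3}},\,x_n^*(t^{\rm E}(\tau_2))+\frac v{c_2n^{2/3}}\Big),\\
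K^{\rm M}_{\tau_1,\tau_2}(u,v)&:=\frac1{c_3n^{3/4}}\tilde K_{n,t^{\rm M}(\tau_1),t^{\rm M}(\tau_2)}\Big(x_n^*(t^{\rm M}(\tau_1))+\frac u{c_3n^{3/4}},\,x_n^*(t^{\rm M}(\tau_2))+\frac v{c_3n^{3/4}}\Big).
\end{align*}
Finally, let
\begin{equation}\label{an}
a_n:=m_4^{-3/4}I_n,\qquad \delta_n:=n^{-1/4}m_4^{-5/4}\int\frac{d\mu_n(s)}{|x_n^*-s|^5}.
\end{equation}

\begin{thm}[{Neuschel and Venker \cite[Theorem 1.2]{NV}}]\label{thm:NV}
Suppose that Assumptions 1 and 2 hold, and let $M\ge1$. The following statements hold as $n\to\infty$, uniformly for $|\tau_1|,|\tau_2|\le M$.
\begin{enumerate}
\item If $I_n\to\infty$, then for every $\sigma\ge0$
\[
K^{\rm E}_{\tau_1,\tau_2}(u,v)=\K^\Ai_{\tau_1,\tau_2}(u,v)+o\big(e^{-\sigma(u+v)}\big).
\]
If $I_n\gg n^\gamma$ for some $\gamma>0$, there is an $\varepsilon>0$ such that the error is $\Oh(n^{-\varepsilon}e^{-\sigma(u+v)})$, uniformly for $u,v\in[-M,Mn^\varepsilon]$. If $I_n\ll n^\gamma$ for all $\gamma>0$, the $o$-term is uniform for $u,v\in[-M,Ms_n]$ whenever $1\ll s_n\ll I_n^{1/3}$.
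\item If $I_n\to0$, then for $0<\varepsilon<\frac1{24}$, uniformly for $|u|,|v|\le M$,
\[
K^{\rm M}_{\tau_1,\tau_2}(u,v)=\K^{\rm P}_{\tau_1,\tau_2}(u,v)+\Oh(|I_n|)+\Oh(n^{-\varepsilon}).
\]
\item If $I_n$ stays between two positive constants, then for $0<\varepsilon<\frac1{24}$, uniformly for $|u|,|v|\le M$,
\[
K^{\rm M}_{\tau_1,\tau_2}(u,v)=\K^{a_n}_{\tau_1,\tau_2}(u,v)+\Oh(n^{-\varepsilon}).
\]
\end{enumerate}
\end{thm}

We prove the following stronger statement, which needs neither assumption. Theorem \ref{thm:NV} follows from it in a few lines.

\begin{thm}\label{thm:main}
Let $M\ge1$ and $\sigma\ge0$. There is a constant $C$, depending only on $M$ and $\sigma$, such that the following holds for all $n$, $\mu_n$ and $x_n^*$, and for $|\tau_1|,|\tau_2|\le M$.
\begin{enumerate}
\item If $a_n\ge C$, then for $-M\le u,v\le a_n^{2/3}/100$
\[
\big|K^{\rm E}_{\tau_1,\tau_2}(u,v)-\K^\Ai_{\tau_1,\tau_2}(u,v)\big|\le Ca_n^{-4/3}e^{-\sigma(u+v)} .
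\]
\item If $\delta_n\le1/C$, then for $|u|,|v|\le M$
\begin{align*}
\big|K^{\rm M}_{\tau_1,\tau_2}(u,v)-\K^{a_n}_{\tau_1,\tau_2}(u,v)\big|&\le C\delta_n,\\
\big|K^{\rm M}_{\tau_1,\tau_2}(u,v)-\K^{\rm P}_{\tau_1,\tau_2}(u,v)\big|&\le C(\delta_n+|a_n|).
\end{align*}
\end{enumerate}
\end{thm}

\begin{remark}\mbox{}
\begin{enumerate}
\item In the notation of \cite{NV} we have $m_1=G_n^{(0)}$, $m_2=-G_n^{(1)}$, $m_3=G_n^{(2)}/2$ and $m_4=-G_n^{(3)}/6$. The transition parameter is printed there as $(-G_n^{(3)})^{-3/4}I_n$, which is smaller than our $a_n$ by the factor $6^{3/4}$. This is a misprint: the cubic coefficient found in the proof of \cite[Proposition 4.1]{NV} is $n^{1/4}G_n^{(2)}c_3^3\tc^3/6$, and this equals $a_n/3$ with $a_n$ as in \eqref{an}. We have made no other change to the content of the theorem.
\item Under Assumptions 1 and 2, Theorem \ref{thm:main} replaces $\Oh(n^{-\varepsilon})$ by $\Oh(n^{-1/4})$ in the Pearcey and transition cases. In the Airy case it gives the rate $I_n^{-4/3}$ on a window of order $I_n^{2/3}$, however slowly $I_n$ grows.
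\end{enumerate}
\end{remark}

\subsection*{The method and earlier work}
The proof in \cite{NV} takes the $w$-contour along the curve that describes the free convolution of $\mu_n$ with a semicircle law \cite{Biane}, as was done before in \cite{Shcherbina,CNV}. This curve is defined implicitly. One has to locate it near $x_n^*$ on up to two scales, modify it there, bound its length, and treat fast and slow growth of $I_n$ separately.

None of these steps is needed here. After rescaling, the phase function is a quadratic polynomial plus a sum of terms $\ell(b_j\z)$, where the $b_j$ are real and $\ell(z)=\log(1+z)-z+z^2/2$. On the three lines $\Re(z^3)=0$, the real part of $\ell(z)$ has the sign of $\Re(z^2)$. These lines are invariant under $z\mapsto-z$, so starting points on both sides of $x_n^*$ push the phase in the favorable direction. The same is true for the three lines through any nearby real point $h$ (Lemma \ref{lem:lines}). We take $h=0$ at a merging point, and $h$ a large constant at an edge.

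Several ingredients have predecessors. The sign of $\Re\ell$ on the vertical line is the familiar reason for using a vertical $z$-contour. Katori and Tanemura \cite{KT} wrote the kernel in terms of Weierstrass canonical products, and Assiotis and Li \cite{AL} deduced convergence of kernels from convergence of such entire functions. Polygonal contours were used in the Pearcey case for a measure with two atoms in \cite{AOvM}, and rays at angle $\pi/6$ occur for a different integrand in \cite[Section 4.3]{CKLW}.

The closest works concern the top edge, where all starting points lie on one side of $x_n^*$. Wang and Yang \cite[Lemma 5.2]{WY} obtain monotonicity along rays at angle $\pi/4$ by differentiating term by term. Rahman \cite{Rahman} proves the Airy process limit when all $x_n^*-X_j(0)$ lie in a fixed compact subset of $(0,\infty)$. A wedge of half-angle $\pi/6$ with its vertex to the right of the origin appears in his paper as a contour for the Airy kernel, and our $\Gamma_-$ is a truncation of it. We are not aware of an earlier use of the two-sided identity in Lemma \ref{lem:lines} for this problem. Beyond formula \eqref{Kn}, which defines the object of the theorem, we use no result from these papers.

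\medskip
Section \ref{sec:prelim} contains an exact formula for the rescaled kernel and two facts about its phase function. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:Airy} and \ref{sec:Pearcey}, and Theorem \ref{thm:NV} is deduced in Section \ref{sec:NV}.

\section{Preliminaries}\label{sec:prelim}

Throughout Sections \ref{sec:prelim}--\ref{sec:Pearcey}, the constants $C$, the $\Oh$-terms and the thresholds implied by ``large'' and ``small'' depend only on $M$ and $\sigma$. We compare exponentials by means of
\begin{equation}\label{exp}
|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|),\qquad x,y\in\C .
\end{equation}
Some of our contours meet at the origin. If $\z$ and $\w$ lie on rays from $0$ that enclose an angle of at least $\pi/4$, then
\begin{equation}\label{cross}
|\z-\w|\ge\tfrac12|\z\w|^{1/2},
\end{equation}
so the singularity is integrable. Pushing each wedge of the $\w$-contour horizontally away from the $\z$-contour only increases $|\z-\w|$. By dominated convergence, such an integral is thus a limit of integrals over disjoint contours. We use this without further comment when applying Cauchy's theorem.

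Both scalings can be treated at once. For a length $\lambda>0$ put
\[
b_j:=\frac\lambda{x_n^*-X_j(0)},\qquad \beta:=\max_j|b_j|,\qquad p_k:=\sum_jb_j^k=n\lambda^km_k .
\]
With $t(\tau):=\tc(1+\tau/p_2)$, define
\[
K^\lambda_{\tau_1,\tau_2}(u,v):=\frac\lambda{p_2}\tilde K_{n,t(\tau_1),t(\tau_2)}\Big(x_n^*(t(\tau_1))+\frac{\lambda u}{p_2},\,x_n^*(t(\tau_2))+\frac{\lambda v}{p_2}\Big).
\]
Since $\lambda/p_2=(n\lambda m_2)^{-1}$ and $\tc/p_2=(n\lambda^2m_2^2)^{-1}$, we have
\begin{equation}\label{scales}
K^{\rm E}_{\tau_1,\tau_2}=K^\lambda_{2\tau_1,2\tau_2}\ \text{ for }\lambda=(nm_3)^{-1/3},\qquad
K^{\rm M}_{\tau_1,\tau_2}=K^\lambda_{\tau_1,\tau_2}\ \text{ for }\lambda=(nm_4)^{-1/4}.
\end{equation}
For $z\notin(-\infty,-1]$ let
\begin{equation}\label{ell}
\ell(z):=\log(1+z)-z+\frac{z^2}2=\int_0^1\frac{r^2z^3}{1+rz}\,dr .
\end{equation}
Our phase function is
\begin{equation}\label{S}
S_{\tau,u}(\z):=\Phi(\z)-\frac{\tau\z^2}2-u\z+\frac{(u+\tau\z)^2}{2(p_2+\tau)},\qquad\Phi(\z):=\sum_j\ell(b_j\z).
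\end{equation}
It is analytic off the real half-lines $|\z|\ge1/\beta$. Its exponential is entire, with zeros at the points $-1/b_j$. For $c\in\R$ we write
\[
W_\pm(c):=\{c\pm re^{i\theta}:\ r\ge0,\ |\theta|\le\pi/6\},
\]
and boundaries of regions are oriented positively.

\begin{lemma}\label{lem:exact}
Let $p_2>|\tau_1|,|\tau_2|$ and $\Sigma=h+i\R$ with $h\in\R$. Let $D_-$ and $D_+$ be convex polygonal regions to the left and to the right of $\Sigma$, which agree outside some disk with sectors $W_-(c_-)$ and $W_+(c_+)$. Suppose that every point $-1/b_j$ lies in the interior of one of them. Then, with $\Gamma=\partial D_-\cup\partial D_+$,
\[
K^\lambda_{\tau_1,\tau_2}(u,v)=\kappa\,J_{\Sigma,\Gamma}(S_{\tau_2,v},S_{\tau_1,u})-\Ht_{\tau_1-\tau_2}(u,v),\qquad
\kappa:=\frac{p_2}{\sqrt{(p_2+\tau_1)(p_2+\tau_2)}} .
\]
The choice $h=0$, $D_\pm=W_\pm(0)$ is also allowed.
\end{lemma}

\begin{proof}
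In \eqref{Kn} the point $z$ lies outside the loop. By Cauchy's theorem we may therefore replace $P(z)$ by $P(z)-P(w)$ without changing the inner integral. This removes the pole at $w=z$ and shows that the inner integral is a Gaussian in $z$ times a polynomial. Hence we may move the line to $x_n^*+\lambda\Sigma$ and take two loops, one on each side of it, that together surround the starting points. For $z$ on the new line we can then restore $P(z)$. The factor $e^{-\frac n{2s}(w-x)^2}$ has Gaussian decay in the directions $|\arg(\pm w)|\le\pi/6$, so the loops can be opened up to $x_n^*+\lambda\,\partial D_\pm$.

Now let $z=x_n^*+\lambda\z$, $t=t(\tau_2)$ and $y=x_n^*(t)+\lambda v/p_2$. Using $n\lambda m_1=p_1$ and $n\lambda^2/t=p_2^2/(p_2+\tau_2)$, we find
\begin{align*}
\frac n{2t}(z-y)^2+f_n(t,y)&=\frac{(p_2\z-v)^2}{2(p_2+\tau_2)}-p_1\z-nm_1x_n^*,\\
P(z)=P(x_n^*)\prod_j(1+b_j\z)&=P(x_n^*)\exp\Big(\Phi(\z)+p_1\z-\frac{p_2\z^2}2\Big).
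\end{align*}
Writing $p_2\z-v=(p_2+\tau_2)\z-(v+\tau_2\z)$ gives
\[
e^{\frac n{2t}(z-y)^2+f_n(t,y)}P(z)=P(x_n^*)e^{-nm_1x_n^*}\,e^{S_{\tau_2,v}(\z)} .
\]
The same holds for $w=x_n^*+\lambda\w$, $s=t(\tau_1)$ and $x=x_n^*(s)+\lambda u/p_2$, and the constant factor cancels in the quotient. The prefactor becomes $n\lambda^2/(p_2\sqrt{st})=\kappa$.

In the heat kernel term, the conjugation replaces $x-y$ by $x-y-(s-t)m_1=\lambda(u-v)/p_2$. As $(s-t)/n=(\lambda/p_2)^2(\tau_1-\tau_2)$, this term becomes $\Ht_{\tau_1-\tau_2}(u,v)$. The last claim follows by taking $D_\pm=W_\pm(c_\pm)$ and letting $c_\pm\to0$.
\end{proof}

The Taylor expansion of $\Phi$ is valid on an unbounded region, so we will not have to cut the contours into near and far parts.

\begin{lemma}\label{lem:Taylor}
On $\Omega:=\{\z:|\Re\z|\le\frac1{2\beta}+\sqrt3\,|\Im\z|\}$ we have
\[
\Big|\Phi(\z)-\frac{p_3\z^3}3\Big|\le p_4|\z|^4,\qquad
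\Big|\Phi(\z)-\frac{p_3\z^3}3+\frac{p_4\z^4}4\Big|\le|\z|^5\sum_j|b_j|^5 .
\]
\end{lemma}

\begin{proof}
Let $z=rb_j\z$ with $0\le r\le1$ and $\z\in\Omega$. Then
\[
1\le|1+\Re z|+|\Re z|\le|1+\Re z|+\sqrt3\,|\Im z|+\tfrac12\le2|1+z|+\tfrac12,
\]
so $|1+rb_j\z|\ge\frac14$. By \eqref{ell},
\[
\ell(z)=\frac{z^3}3-\int_0^1\frac{r^3z^4}{1+rz}\,dr=\frac{z^3}3-\frac{z^4}4+\int_0^1\frac{r^4z^5}{1+rz}\,dr .
\]
Insert $z=b_j\z$ and sum over $j$.
\end{proof}

The next lemma is the key to the proof. It concerns the set $\Re(\xi^3)=0$, which consists of three lines. On the imaginary axis we have $\Re(\xi^2)=-|\xi|^2$, and on the two lines $e^{\pm i\pi/6}\R$ we have $\Re(\xi^2)=|\xi|^2/2$.

\begin{lemma}\label{lem:lines}
Let $S=S_{\tau,u}$, let $h$ be real with $|h|<1/\beta$, and let $\Re(\xi^3)=0$. Then
\begin{equation}\label{lines}
\Re S(h+\xi)=S(h)+S'(h)\Re\xi+\tfrac12\big(S''(h)+Q_h(\xi)\big)\Re(\xi^2),
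\end{equation}
where $Q_h(\xi)\ge0$. Moreover, $Q_0(\xi)\ge\dfrac{p_4|\xi|^2}{2(1+\beta|\xi|)^2}$.
\end{lemma}

\begin{proof}
We have $z^3(1+r\bar z)=z^3+r|z|^2z^2$. If $\Re(z^3)=0$, then \eqref{ell} therefore gives
\begin{equation}\label{key}
\Re\ell(z)=\Re(z^2)\,|z|^2\int_0^1\frac{r^3\,dr}{|1+rz|^2}.
\end{equation}
Up to a real quadratic polynomial, $S(\z)$ equals $\sum_j\log(1+b_j\z)$. Also $1+b_j(h+\xi)=(1+b_jh)(1+\tilde b_j\xi)$ with the real numbers $\tilde b_j:=b_j/(1+b_jh)$. Hence
\[
S(h+\xi)=S(h)+S'(h)\xi+\tfrac12S''(h)\xi^2+\sum_j\ell(\tilde b_j\xi),
\]
with real coefficients $S(h),S'(h),S''(h)$. Applying \eqref{key} to each $z=\tilde b_j\xi$, we obtain \eqref{lines} with
\[
Q_h(\xi)=2|\xi|^2\sum_j\tilde b_j^4\int_0^1\frac{r^3\,dr}{|1+r\tilde b_j\xi|^2}\ge0 .
\]
For $h=0$ use $\tilde b_j=b_j$ and $|1+rb_j\xi|\le1+\beta|\xi|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} in the Airy case}\label{sec:Airy}

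Let $a_n$ be large and take $\lambda=(nm_3)^{-1/3}$. Then
\[
p_3=1,\qquad p_4=a_n^{-4/3},\qquad\beta\le p_4^{1/4},\qquad 1/p_2\le p_4,
\]
the last bound being the Cauchy--Schwarz inequality $p_3^2\le p_2p_4$. In particular, Lemma \ref{lem:exact} applies with the times $2\tau_1,2\tau_2$, and $\kappa=1+\Oh(p_4)$.

\subsection{Contours and bounds on the phase}
Put
\[
h:=\sigma+M+2,\qquad\rho:=\tfrac14a_n^{1/3}.
\]
Then $p_4=(4\rho)^{-4}$, $1/\beta\ge4\rho$ and $a_n^{2/3}/100\le\rho^2/6$, and we may assume $\rho\ge2h$. We choose
\[
\Sigma:=h+i\R,\qquad\Gamma_-:=\partial\big(W_-(h)\cap\{\Re\w\le-h\}\big),\qquad\Gamma_+:=\partial W_+(\rho).
\]
Thus $\Gamma_-$ is the wedge with vertex $h$, with its tip cut off by a vertical segment contained in $\{|\w|\le2h\}$. The points $-1/b_j$ are real and of modulus at least $4\rho$, so these contours are admissible in Lemma \ref{lem:exact}. The contours $\Sigma$ and $\Gamma_-$ and the disk $|\z|\le2\rho$ lie in $\Omega$.

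In this subsection let $|\tau|\le M$ and $-M\le u\le\rho^2/6$, and write $S:=S_{2\tau,u}$ and $A:=A_{\tau,u}$. By \eqref{S}, Lemma \ref{lem:Taylor} and $1/p_2\le p_4$,
\begin{equation}\label{SA}
|S(\z)-A(\z)|\le Cp_4(1+u^2+|\z|^4),\qquad\z\in\Omega .
\end{equation}
The right-hand side is $\Oh(1)$ for $|\z|\le2\rho$. Cauchy's estimates then give
\begin{equation}\label{SAder}
S^{(k)}(\z)=A^{(k)}(\z)+\Oh(\rho^{-k}),\qquad|\z|\le\rho,\quad k=0,1,2 .
\end{equation}

\begin{lemma}\label{lem:Airy}
For $F=S$ and for $F=A$ we have
\begin{alignat}{2}
\Re F(\z)&\le-hu-|\z|^2+C,&\qquad&\z\in\Sigma,\label{A1}\\
\Re F(\w)&\ge hu+\tfrac14|\w|^2-C,&&\w\in\Gamma_- .\label{A2}
\end{alignat}
Moreover,
\begin{equation}\label{A3}
\Re S(\w)\ge\tfrac17\rho^3+|\w-\rho|^2,\qquad\w\in\Gamma_+ .
\end{equation}
\end{lemma}

\begin{proof}
The cubic polynomial $A$ also satisfies \eqref{lines}, with $Q_h=0$. Since $A''(h)=2(h-\tau)\ge4$, \eqref{SAder} shows for both choices of $F$ that
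\[
F(h)=-hu+\Oh(1),\qquad F'(h)=-u+\Oh(1),\qquad F''(h)\ge2 .
\]
On $\Sigma$, \eqref{lines} now gives $\Re F(\z)\le F(h)-|\z-h|^2$, which proves \eqref{A1}. On the two rays of $\Gamma_-$ it gives
\[
\Re F(\w)\ge-u\Re\w+\tfrac12|\w-h|^2-C(1+|\w|).
\]
This also holds on the vertical segment, where $F(\w)=-u\w+\Oh(1)$ by \eqref{SAder}. As $\Re\w\le-h$ and $u+M\ge0$, we have
\[
-u\Re\w=(u+M)|\Re\w|-M|\Re\w|\ge hu-M|\w|,
\]
and \eqref{A2} follows. Finally, \eqref{SAder} and $u\le\rho^2/6$ imply that, for large $\rho$,
\[
S(\rho)\ge\tfrac16\rho^3-\Oh(\rho^2)\ge\tfrac17\rho^3,\qquad S'(\rho)\ge\tfrac56\rho^2-\Oh(\rho)\ge0,\qquad S''(\rho)\ge2\rho-\Oh(1)\ge4 .
\]
Hence \eqref{lines} with the base point $\rho$ yields \eqref{A3}.
\end{proof}

\subsection{The main part}
Let $-M\le u,v\le\rho^2/6$, and abbreviate
\[
S_1:=S_{2\tau_1,u},\quad S_2:=S_{2\tau_2,v},\quad A_1:=A_{\tau_1,u},\quad A_2:=A_{\tau_2,v}.
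\]
On $\Sigma\times\Gamma_-$ we have $|\z-\w|\ge2h$. By \eqref{A1} and \eqref{A2}, both $e^{S_2(\z)-S_1(\w)}$ and $e^{A_2(\z)-A_1(\w)}$ are bounded there in modulus by $Ce^{-h(u+v)-|\z|^2-|\w|^2/4}$. Together with \eqref{exp}, \eqref{SA} and $\kappa=1+\Oh(p_4)$, this gives
\begin{equation}\label{mainpart}
\big|\kappa J_{\Sigma,\Gamma_-}(S_2,S_1)-J_{\Sigma,\Gamma_-}(A_2,A_1)\big|\le Cp_4(1+u^2+v^2)e^{-h(u+v)}\le Cp_4e^{-\sigma(u+v)} .
\end{equation}
The last step uses $h>\sigma$ and $u,v\ge-M$.

Next we check that
\begin{equation}\label{ident}
J_{\Sigma,\Gamma_-}(A_2,A_1)=J_{\Sigma^\Ai,\Gamma^\Ai}(A_2,A_1).
\end{equation}
Indeed, $A_k(h+\xi)$ equals $\xi^3/3+(h-\tau_k)\xi^2$ plus an affine function of $\xi$, and $h-\tau_k>0$. Put $\theta:=|\arg\xi|$.
\begin{itemize}
\item Far out between $\Sigma^\Ai$ and $\Sigma$ we have $\frac\pi3\le\theta\le\frac\pi2$. There $\Re(\xi^3)\le0$ and $\Re(\xi^2)\le-|\xi|^2/2$.
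\item Far out between $\Gamma^\Ai$ and $\Gamma_-$ we have $\frac{2\pi}3\le\theta\le\frac{5\pi}6$. There $\Re(\xi^3)\ge0$. Moreover, $\Re(\xi^3)\ge|\xi|^3\cos\frac{2\pi}5$ if $\theta\le\frac{4\pi}5$, and $\Re(\xi^2)\ge|\xi|^2\cos\frac{2\pi}5$ if $\theta\ge\frac{4\pi}5$.
\end{itemize}
So the integrand has at least Gaussian decay in both regions. The two regions lie on opposite sides of the imaginary axis, and Cauchy's theorem gives \eqref{ident}.

\subsection{The remaining part}
On $\Sigma\times\Gamma_+$ we have $|\z-\w|\ge\rho-h\ge1$. By \eqref{A1} and \eqref{A3},
\begin{equation}\label{rest}
\big|\kappa J_{\Sigma,\Gamma_+}(S_2,S_1)\big|\le Ce^{-hv-\rho^3/7}\le C\rho^{-4}e^{-\sigma v-\sigma\rho^2/6}\le Cp_4e^{-\sigma(u+v)} .
\end{equation}
By \eqref{scales} and Lemma \ref{lem:exact}, the heat kernel terms of $K^{\rm E}$ and $\K^\Ai$ coincide. Since $p_4=a_n^{-4/3}$, part (1) of Theorem \ref{thm:main} follows from \eqref{mainpart}, \eqref{ident} and \eqref{rest}.\qed

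\section{Proof of Theorem \ref{thm:main} in the transition and Pearcey cases}\label{sec:Pearcey}

Let $\delta_n$ be small and take $\lambda=(nm_4)^{-1/4}$. Then
\[
p_3=a_n,\qquad p_4=1,\qquad\sum_j|b_j|^5=\delta_n,\qquad\beta\le\delta_n^{1/5},\qquad1/p_2\le\delta_n^2,
\]
the last bound being H\"older's inequality $p_4\le p_2^{1/3}\delta_n^{2/3}$. In particular, Lemma \ref{lem:exact} applies, and $\kappa=1+\Oh(\delta_n)$.

\subsection{Contours and bounds on the phase}
We integrate over the three lines through the origin:
\[
\Sigma:=i\R,\qquad\Gamma:=\partial W_-(0)\cup\partial W_+(0).
\]
They lie in $\Omega$. Between $\Gamma$ and $\Gamma^{\rm P}$ we have $\Re(\w^4)\le-|\w|^4/2$, so $\Gamma$ may replace $\Gamma^{\rm P}$ in the definition of $\K^a$. Let $|\tau|,|u|\le M$. By \eqref{S} and Lemma \ref{lem:Taylor},
\begin{equation}\label{SB}
|S_{\tau,u}(\z)-B^{a_n}_{\tau,u}(\z)|\le C\delta_n(1+|\z|^5),\qquad\z\in\Omega .
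\end{equation}

\begin{lemma}\label{lem:Pearcey}
For $F=S_{\tau,u}$, and for $F=B^a_{\tau,u}$ with any $a\in\R$, we have
\[
\Re F(\z)\le C-|\z|^2\quad(\z\in\Sigma),\qquad\Re F(\w)\ge\tfrac12|\w|^2-C\quad(\w\in\Gamma).
\]
\end{lemma}

\begin{proof}
The cubic term of $B^a_{\tau,u}$ is purely imaginary on the contours, while $\Re(\z^4)=|\z|^4$ and $\Re(\w^4)=-|\w|^4/2$. This settles the case $F=B^a_{\tau,u}$.

Now let $S=S_{\tau,u}$. As $\Phi$ vanishes to third order at $0$, the numbers $S(0)$, $S'(0)$ and $S''(0)$ are $\Oh(1)$. Fix $R>0$, depending only on $M$, such that $S''(0)+R^2/8\ge4$. For small $\delta_n$ we have $\beta\le1/R$, and Lemma \ref{lem:lines} gives
\[
Q_0(\xi)\ge\frac1{2(\beta+1/|\xi|)^2}\ge\frac{R^2}8,\qquad|\xi|\ge R .
\]
So the coefficient of $\Re(\xi^2)$ in \eqref{lines}, taken at $h=0$, is at least $2$ for $|\xi|\ge R$ and at least $-C$ for $|\xi|\le R$. Both bounds follow.
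\end{proof}

\subsection{Comparison of the kernels}
By \eqref{scales} and Lemma \ref{lem:exact}, the heat kernel terms of $K^{\rm M}$ and $\K^{a_n}$ coincide. Combining \eqref{exp}, \eqref{cross}, \eqref{SB}, Lemma \ref{lem:Pearcey} and $\kappa=1+\Oh(\delta_n)$, we get
\[
\big|K^{\rm M}_{\tau_1,\tau_2}(u,v)-\K^{a_n}_{\tau_1,\tau_2}(u,v)\big|
\le C\delta_n\int_\Sigma|d\z|\int_\Gamma|d\w|\,\frac{1+|\z|^5+|\w|^5}{|\z\w|^{1/2}}\,e^{-|\z|^2-|\w|^2/2}\le C\delta_n .
\]
The same estimate, with $|B^a_{\tau,u}(\z)-B^0_{\tau,u}(\z)|=|a||\z|^3/3$ in place of \eqref{SB}, shows that
\[
\big|\K^a_{\tau_1,\tau_2}(u,v)-\K^{\rm P}_{\tau_1,\tau_2}(u,v)\big|\le C|a|,\qquad a\in\R .
\]
This proves part (2) of Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:NV}}\label{sec:NV}

By Assumptions 1 and 2 and Jensen's inequality,
\[
\frac{\mu_n([-L,L])}{(L+|x_n^*|)^4}\le m_4\le\Big(\int\frac{d\mu_n(s)}{|x_n^*-s|^5}\Big)^{4/5},
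\]
so $m_4$ stays between two positive constants for large $n$. By \eqref{an}, $a_n$ is then comparable to $I_n$, and $\delta_n=\Oh(n^{-1/4})$. Parts (2) and (3) follow at once from Theorem \ref{thm:main}(2).

If $I_n\to\infty$, Theorem \ref{thm:main}(1) gives the error $\Oh(I_n^{-4/3}e^{-\sigma(u+v)})$, uniformly for $u,v\in[-M,cI_n^{2/3}]$ with some $c>0$. For large $n$ this interval contains $[-M,Ms_n]$ whenever $s_n\ll I_n^{1/3}$. If $I_n\gg n^\gamma$, take $\varepsilon=\gamma/2$. For large $n$ the interval then contains $[-M,Mn^\varepsilon]$, and $I_n^{-4/3}\le n^{-\varepsilon}$. This proves part (1).\qed

\end{document}
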